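\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\comat}[1]{\Sigma^*\otimes_{#1}\Sigma}

\begin{document}
\title{Comatrix Corings and the Jacobson-Bourbaki type Correspondence
without Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuadra and G\'omez-Torrecillas showed that the simple cosemisimple
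quotients of a comatrix coring correspond to intermediate simple
artinian rings, and that over a local base ring two such quotients are
isomorphic exactly when the rings are conjugate. We give a short proof
that uses neither descent theory nor the structure theorem for
cosemisimple corings. Each half of the correspondence comes from
splitting one linear map.
\end{abstract}

\section*{Introduction}

The Jacobson-Bourbaki Theorem describes the division subrings of finite
codimension in a division ring $E$ by means of rings of additive
operators on $E$. Sweedler \cite{Sw} removed the finiteness restriction
by passing from rings of operators to corings: for a division subring
$D\subseteq E$, the division rings between $D$ and $E$ are in bijection
with the coideals of $E\otimes_D E$.

Cuadra and G\'omez-Torrecillas \cite[Theorem 2.4]{CG} carried this over
to simple artinian rings. Take an arbitrary ring $A$, a finitely
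generated projective right $A$-module $\Sigma$, and a subring $B$ of
$S=\End(\Sigma_A)$. Their theorem says that $C\mapsto\comat{C}$ is a
bijection from the simple artinian rings between $B$ and $S$ to the
simple cosemisimple quotients of the comatrix coring $\comat{B}$. It
adds that, for $A$ local, conjugacy of the rings is equivalent to
isomorphism of the corings.

The proof in \cite{CG} rests on two substantial pieces of \cite{EG}: the
faithfully flat descent theorem for comatrix corings
\cite[Theorem 3.10]{EG}, and the structure theory of cosemisimple
corings \cite[Theorem 4.1, Proposition 4.2]{EG}. Behind both is an
equivalence between a category of modules and a category of comodules.
This equivalence has other treatments, see \cite[18.27]{BW},
\cite{CDV} and \cite{G}, but we know of no earlier proof of the
correspondence that does without it.

Our purpose is to prove the whole theorem (Theorem \ref{main}) directly.
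Apart from the definitions, we need only the Wedderburn-Artin Theorem,
Schur's Lemma and the existence of complements in a semisimple object.
There are two steps. Starting from a ring $C$, we split the inclusion of
a simple $C$-module in $\Sigma$. The retraction both produces the simple
comodules and recovers $C$ from the coring (Proposition \ref{rings}).
Starting from a coideal $J$, we regard an element of $J$ as a vector in
the kernel of a colinear map defined on $\Sigma^n$. A projection onto
that kernel is a matrix, and its entries are the scalars that must be
moved across the tensor sign to make the element vanish
(Lemma \ref{projection}). The same proof covers semisimple artinian
rings, and it needs less than locality for the statement on conjugacy.

Both devices have classical models. The operators in
Proposition \ref{rings} are those of the usual proof that a generator is
a balanced module \cite[\S 17]{AF}, and they act on comodules through
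the description of the dual of a comatrix coring in
\cite[Proposition 2.1]{EG}. Projecting onto a subobject of $\Sigma^n$ is
the idea of Bourbaki's proof of the density theorem
\cite[Chapter XVII, \S 3]{L}. The results closest to
Lemma \ref{projection} are Sweedler's Fundamental Lemma \cite[2.2]{Sw},
Brzezi\'nski's theorem on simple comodules \cite[Theorem 3.1]{Br}, which
extends one of Takeuchi and is proved by induction on the length of a
tensor, and \cite[Corollary 1.6]{CG}, which is obtained from a
homological characterization of Galois comodules. For conjugacy we count
multiplicities as in \cite{CG}; an invariant basis number hypothesis is
used in the same way for group-like elements in \cite[Section 2]{EG2}.
A different extension of Sweedler's theorem, to equivariant coideals
over artinian quotient rings of Hopf algebras, has recently been given
by Skryabin \cite{Sk}.

Section \ref{prelim} sets up the two maps of the correspondence.
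Section \ref{proof} contains the proof, followed by Sweedler's theorem
as a corollary and by an example concerning conjugacy.

\bigskip

We close the introduction with our conventions. Rings have an identity,
which their subrings share. An \emph{$A$-coring} is an $A$-bimodule
$\fD$ with a coassociative comultiplication
$\Delta:\fD\to\fD\otimes_A\fD$ and a counit $\epsilon:\fD\to A$, both
bimodule maps. A \emph{coideal} is the kernel of a surjective
homomorphism of $A$-corings. A \emph{comodule} is a right $A$-module $M$
with a coassociative and counital $A$-linear coaction
$\rho:M\to M\otimes_A\fD$; for instance, $\fD$ is a comodule by means of
$\Delta$. An $A$-linear map $f$ between comodules is \emph{colinear} if
$\rho f=(f\otimes\id)\rho$, and $\End(M_\fD)$ is the ring of colinear
endomorphisms of $M$ under composition. A \emph{subbicomodule} of $\fD$
is a subbimodule $I$ such that $\Delta(I)$ lies in the image of
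$I\otimes_A\fD$ and in that of $\fD\otimes_A I$.

\section{Comatrix corings and their quotients}\label{prelim}

Throughout, $\Sigma$ is a nonzero finitely generated projective right
$A$-module, $\Sigma^*=\mathrm{Hom}_A(\Sigma,A)$, and $B$ is a subring of
$S=\End(\Sigma_A)$. Fix a dual basis $\{e_i^*,e_i\}_{i=1}^r$, so that
$x=\sum_ie_ie_i^*(x)$ and $\varphi=\sum_i\varphi(e_i)e_i^*$ for
$x\in\Sigma$ and $\varphi\in\Sigma^*$. The tensor
$\sum_ie_i\otimes_Ae_i^*$ does not depend on this choice, since it
corresponds to $1$ under $\Sigma\otimes_A\Sigma^*\cong S$.

Let $\fC=\comat{B}$ be the comatrix coring of \cite{EG}. Given a
quotient coring $\fD=\fC/J$, we write $[\varphi,x]$ for the class of
$\varphi\otimes_Bx$. By definition, the coring structure of $\fD$ and
its coaction on $\Sigma$ are
\begin{equation}\label{structure}
\Delta[\varphi,x]=\sum_i[\varphi,e_i]\otimes_A[e_i^*,x],\qquad
\epsilon[\varphi,x]=\varphi(x),\qquad
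\rho(x)=\sum_ie_i\otimes_A[e_i^*,x].
\end{equation}

\begin{lemma}\label{basic}
Let $\fD$ be a quotient coring of $\fC$.
\begin{enumerate}[(1)]
\item The maps $[\varphi,-]:\Sigma\to\fD$ are colinear and $\fD$ is the
sum of their images. The colinear map $x\mapsto([e_i^*,x])_i$ from
$\Sigma$ to $\fD^r$ is injective.
\item An element $t\in S$ is colinear if and only if
$[\varphi t,x]=[\varphi,tx]$ for all $\varphi\in\Sigma^*$ and
$x\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) can be read off \eqref{structure}, injectivity coming from
$x=\sum_ie_i\,\epsilon[e_i^*,x]$. For (2), the dual basis shows that the
maps $\varphi\otimes\id:\Sigma\otimes_A\fD\to\fD$ separate elements.
They send $(t\otimes\id)\rho(x)$ to $[\varphi t,x]$ and $\rho(tx)$ to
$[\varphi,tx]$.
\end{proof}

For a ring $B\subseteq C\subseteq S$ and a coideal $J$ of $\fC$, put
\[
\cJ(C)=\mathrm{Ker}(\fC\twoheadrightarrow\comat{C}),\qquad
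\cR(J)=\End(\Sigma_{\fC/J}).
\]
The coideal $\cJ(C)$ is additively generated by the elements
$\varphi c\otimes_B x-\varphi\otimes_B cx$ with $c\in C$. Hence
Lemma \ref{basic}(2) gives
\begin{equation}\label{easy}
B\subseteq\cR(J),\qquad C\subseteq\cR\cJ(C),\qquad
\cJ\cR(J)\subseteq J.
\end{equation}

We use the following notions from \cite{EGL}. Of the equivalent forms of
cosemisimplicity listed in \cite[Theorem 1.7]{CG}, ours is (iv).

\begin{definition}
An $A$-coring $\fD$ is \emph{cosemisimple} if ${}_A\fD$ is flat and
$\fD$ is a sum of simple right subcomodules. It is \emph{simple} if it
is nonzero and its only subbicomodules are $0$ and $\fD$.
\end{definition}

When ${}_A\fD$ is flat, the functor $-\otimes_A\fD$ is exact. Kernels
and images of colinear maps, and sums and finite intersections of
subcomodules, are then subcomodules. So Schur's Lemma and the elementary
facts on semisimple modules \cite[\S 9]{AF} hold for comodules, with the
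same proofs. The facts we need are these: \emph{if $M$ is a sum of
simple subcomodules $P_j$, then every subcomodule of $M$ is a direct
summand, and every subcomodule or quotient of $M$ is a direct sum of
copies of the $P_j$.}

\section{The correspondence for simple artinian rings}\label{proof}

We have to reverse the last two inclusions in \eqref{easy}. We begin on
the side of the rings.

\begin{proposition}\label{rings}
Let $B\subseteq C\subseteq S$ be a semisimple artinian ring and let
$\fD=\comat{C}$.
\begin{enumerate}[(1)]
\item $\fD$ is cosemisimple and $\End(\Sigma_\fD)=C$.
\item $\fD$ is simple if and only if $C$ is simple. In that case $\fD$
and $\Sigma$ are direct sums of copies of a single simple comodule,
finitely many in the case of $\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since ${}_C\Sigma$ is projective, ${}_A\fD$ is a direct summand of a
direct sum of copies of ${}_A\Sigma^*$, and so it is flat. Write
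$1=p_1+\dots+p_m$, where the $p_j$ are the diagonal matrix units in a
Wedderburn decomposition of $C$. The elements of $C$ are colinear by
\eqref{easy}, so $\Sigma=\bigoplus_jp_j\Sigma$ is a direct sum of
nonzero subcomodules.

Let $p$ be one of the $p_j$ and let $0\neq x\in p\Sigma$. The left
$C$-module $Cp$ is simple, so the map $Cp\to\Sigma$, $c\mapsto cx$, is
injective. It splits because $C$ is semisimple. Thus there is a left
$C$-linear map $\lambda:\Sigma\to C$ with $\lambda(x)=p$. For
$y\in\Sigma$ define
\[
u_y:\Sigma\to\Sigma,\quad z\mapsto\lambda(z)y,\qquad\qquad
\alpha_y:\fD\to A,\quad\varphi\otimes_Cz\mapsto\varphi(u_y(z)).
\]
As $u_y$ is left $C$-linear, $\alpha_y$ is well defined. It is left
$A$-linear, and \eqref{structure} gives
\[
u_y=(\id\otimes\alpha_y)\rho.
\]
Therefore $u_y$ preserves every subcomodule of $\Sigma$ and commutes
with every colinear endomorphism of $\Sigma$. We apply these two
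properties to $u_y(x)=py$.

By the first, a subcomodule that contains $x$ contains $py$ for all $y$.
Since $x$ was any nonzero element of $p\Sigma$, the comodule $p\Sigma$
is simple. By Lemma \ref{basic}(1), $\fD$ is then a sum of copies of the
simple comodules $p_j\Sigma$, so it is cosemisimple.

By the second, every $t\in\End(\Sigma_\fD)$ satisfies
$tpy=u_y(tx)=\lambda(tx)y$ for all $y$. That is, $tp=\lambda(tx)\in C$.
Hence $t=\sum_jtp_j\in C$.

(2) Suppose that $C$ is simple. Its matrix units give isomorphisms
between the comodules $p_j\Sigma$, so $\Sigma$ and $\fD$ are direct sums
of copies of $p_1\Sigma$. Let $I\neq0$ be a subbicomodule of $\fD$.
Every colinear map $h:\fD\to\fD$ satisfies
$h=(\epsilon h\otimes\id)\Delta$, and $\Delta(I)$ lies in the image of
$\fD\otimes_AI$, so $h(I)\subseteq I$. Now $I$ contains a simple
subcomodule. Being a direct summand of $\fD$, this can be mapped onto
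any other simple subcomodule by a suitable $h$. Hence $I=\fD$.

If $C$ is not simple, it has a central idempotent $q\neq0,1$. The
elements $[\varphi q,x]=[\varphi,qx]$ span a subbicomodule $I_q$ by
\eqref{structure}, and $\fD=I_q\oplus I_{1-q}$. Applying $\epsilon$
shows that both summands are nonzero, so $\fD$ is not simple.
\end{proof}

We turn to the side of the coideals.

\begin{lemma}\label{projection}
Let $J$ be a coideal of $\fC$. Assume that, for every $n$, the kernel of
each colinear map $\Sigma^n\to\fC/J$ is the image of an idempotent
colinear endomorphism of $\Sigma^n$. Then $\cJ\cR(J)=J$.
\end{lemma}

\begin{proof}
Put $T=\cR(J)$ and let $\sum_{j=1}^n\varphi_j\otimes_Bx_j\in J$. Then
$(x_1,\dots,x_n)$ is in the kernel of the colinear map
\[
f:\Sigma^n\to\fC/J,\qquad
(y_1,\dots,y_n)\mapsto\sum_j[\varphi_j,y_j].
\]
A colinear projection onto this kernel is a matrix
$\theta=(t_{jk})\in M_n(T)$. Since $\theta$ fixes $(x_1,\dots,x_n)$ and
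$\epsilon f\theta=0$, we have
\[
x_j=\sum_kt_{jk}x_k\quad\text{for all }j,\qquad
\sum_j\varphi_jt_{jk}=0\quad\text{for all }k.
\]
Consequently
\[
\sum_j\varphi_j\otimes_Tx_j
=\sum_k\Big(\sum_j\varphi_jt_{jk}\Big)\otimes_Tx_k=0.
\]
So $J\subseteq\cJ(T)$, and the other inclusion is in \eqref{easy}.
\end{proof}

\begin{proposition}\label{coideals}
If $\fC/J$ is cosemisimple, then $\cR(J)$ is semisimple artinian and
$\cJ\cR(J)=J$.
\end{proposition}

\begin{proof}
By Lemma \ref{basic}(1), $\Sigma$ embeds in $(\fC/J)^r$, so it is a
direct sum of simple comodules. The sum is finite because $\Sigma_A$ is
finitely generated. By Schur's Lemma, $\cR(J)$ is a finite product of
matrix rings over division rings. Moreover, every subcomodule of
$\Sigma^n$ is a direct summand, so Lemma \ref{projection} applies.
\end{proof}

We can now prove \cite[Theorem 2.4]{CG}. Subrings $C,C'$ of $S$ are
called \emph{conjugate} if $C'=gCg^{-1}$ for a unit $g$ of $S$.

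\begin{theorem}\label{main}
Let $A$ be any ring, $\Sigma$ a finitely generated projective right
$A$-module, $B$ a subring of $S=\End(\Sigma_A)$, and $\fC=\comat{B}$.
\begin{enumerate}[(1)]
\item The maps $\cJ$ and $\cR$ are mutually inverse bijections between
the simple artinian rings $B\subseteq C\subseteq S$ and the coideals $J$
of $\fC$ for which $\fC/J$ is simple cosemisimple. Likewise, they match
the intermediate semisimple artinian rings with the coideals for which
$\fC/J$ is cosemisimple.
\item Assume that $A$ is local or, more generally, that
\begin{equation}\label{ibn}
\Sigma^m\cong\Sigma^n\text{ as right $A$-modules only if }m=n.
\end{equation}
Then two intermediate simple artinian rings $C,C'$ are conjugate in $S$
if and only if $\fC/\cJ(C)\cong\fC/\cJ(C')$ as $A$-corings.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\Sigma=0$ there is nothing to prove, so we keep the assumption
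$\Sigma\neq0$.

(1) Propositions \ref{rings}(1) and \ref{coideals} give the bijection
for semisimple artinian rings. By Proposition \ref{rings}(2), it
restricts to the bijection for simple ones.

(2) If $A$ is local with radical $\mathfrak{m}$, then
$\Sigma/\Sigma\mathfrak{m}$ has finite dimension over $A/\mathfrak{m}$,
and it is nonzero by Nakayama's Lemma. So \eqref{ibn} holds.

If $C'=gCg^{-1}$, then
$\varphi\otimes_Cx\mapsto\varphi g^{-1}\otimes_{C'}gx$ is a well defined
isomorphism of $A$-bimodules that preserves the counit. It preserves the
comultiplication because $\{e_i^*g^{-1},ge_i\}$ is again a dual basis.

Conversely, identify $\comat{C}$ and $\comat{C'}$ along an isomorphism,
and call this coring $\fD$. The $A$-module $\Sigma$ then carries two
$\fD$-comodule structures $\Sigma_1$ and $\Sigma_2$, whose endomorphism
rings are $C$ and $C'$ by Proposition \ref{rings}(1). By
Proposition \ref{rings}(2), all simple subcomodules of $\fD$ are
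isomorphic to a single $P$, and $\Sigma_1\cong P^m$, $\Sigma_2\cong P^n$
for some $m,n\geq1$. Thus $\Sigma_1^n\cong\Sigma_2^m$, and \eqref{ibn}
forces $m=n$. So there is a comodule isomorphism
$g:\Sigma_1\to\Sigma_2$. It is a unit of $S$, and $C'=gCg^{-1}$.
\end{proof}

The proof of the main theorem is complete. Lemma \ref{projection} also
yields the supplement in \cite[Remark 2.5]{CG}. Its special case in
which $\Sigma=A$ is a division ring is Sweedler's theorem
\cite[Theorem 2.1]{Sw}.

\begin{corollary}
If $\Sigma_A$ is simple, then every quotient coring of $\fC$ is simple
cosemisimple, and $\cJ$ is a bijection from the division rings between
$B$ and $S$ to the set of all coideals of $\fC$.
\end{corollary}

\begin{proof}
Let $\fD=\fC/J$. Here $S$ is a division ring. So is $\cR(J)$, because
the inverse of a colinear bijection is colinear. By
Proposition \ref{rings}, it is enough to show that $J=\cJ\cR(J)$, and we
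do this by checking the hypothesis of Lemma \ref{projection}.

Let $f:\Sigma^n\to\fD$ be colinear. As an $A$-module, $\mathrm{Ker}\,f$
has a complement $L$ that is a sum of coordinate copies of $\Sigma$. Let
$\sigma:\Sigma^n\to L$ be the corresponding projection and put
$f_L=f|_L$, so that $f=f_L\sigma$. By Lemma \ref{basic}(1), $\fD_A$ is
semisimple. Hence the injection $f_L$ splits over $A$, and
$f_L\otimes\id$ is injective. From
\[
(f_L\otimes\id)\rho\sigma=\Delta f
=(f_L\otimes\id)(\sigma\otimes\id)\rho
\]
we see that $\sigma$ is colinear. Then $1-\sigma$ is a colinear
projection onto $\mathrm{Ker}\,f$.
\end{proof}

\begin{example}
Some hypothesis such as \eqref{ibn} is needed in Theorem \ref{main}(2);
compare the group-like elements in \cite[Section 1]{EG2}. Let $A$ be the
endomorphism ring of an infinite dimensional vector space over a field
$k$, so that $A\cong A^2$ as right modules. Take $\Sigma=A^2$ with its
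standard basis, and $B=k$. Since $\Sigma\cong A$, the coring $\comat{k}$
is isomorphic to $A\otimes_kA$. So is $\comat{M_2(k)}$, by means of
$\varphi\otimes x\mapsto\sum_i\varphi(e_i)\otimes e_i^*(x)$, whose
inverse is $a\otimes b\mapsto ae_1^*\otimes e_1b$. But the subrings $k$
and $M_2(k)$ of $S=M_2(A)$ are not even isomorphic.
\end{example}

\end{document}
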